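\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\CP{{\mathbb{CP}}}
\def\ov{\overline}
\def\sm{\setminus}
\def\endpf{\hbox{\vrule height1.5ex width.5em}}


\begin{document}

\title{\bf A short proof of the rigidity of volume-preserving maps between
Hermitian symmetric spaces of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is an irreducible Hermitian symmetric space of compact type,
$n$ is its complex dimension, and $\omega$ is a canonical K\"ahler--Einstein
metric on $M$. A holomorphic map $F$ from a connected open subset of $M$ into
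$M$ is called generically non-degenerate if $F^*(\omega^n)\not\equiv0$. We give
a short proof of the following theorem of Fang, Huang and Xiao \cite{FHX}.

\begin{theorem}\label{main}
Let $U\subset M$ be a connected open set and let $F_1,\dots,F_m:U\to M$ be
generically non-degenerate holomorphic maps. Suppose that
\begin{equation}\label{vol}
\omega^n=\sum_{j=1}^m\lambda_jF_j^*(\omega^n)\quad\text{on }U
\end{equation}
with constants $\lambda_j>0$. Then every $F_j$ is the restriction of a
holomorphic isometry of $(M,\omega)$, and $\sum_{j=1}^m\lambda_j=1$.
\end{theorem}

The study of extension and rigidity for germs of holomorphic isometries began
with Calabi \cite{Ca}. Germs of maps into Cartesian products entered the
subject through the work of Clozel and Ullmo \cite{CU} on modular
correspondences. For bounded symmetric domains, their questions were taken up by
Mok \cite{Mo2} for metric-preserving maps and by Mok and Ng \cite{MN} for
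volume-preserving maps. In the compact case, Huang and Yuan \cite{HY} treated
metric-preserving maps, which covers Theorem \ref{main} for $n=1$. To our
knowledge, the only previous proof for general $n$ is that of \cite{FHX}. It
shows in turn that one of the $F_j$ is algebraic of bounded degree, rational,
birational, and isometric. It depends on non-degeneracy and transversality
statements that are checked separately for the four classical series and the two
exceptional spaces.

Closest in method to the present paper are two recent works on
metric-preserving maps into products of bounded symmetric domains, by Yuan and
Zhang \cite{YZ} and by Xiao \cite{Xi}. Both prove first that the maps are
algebraic, which Xiao does on the Zariski closure of the graph. Both then show
that the Segre family of the source stays irreducible when lifted to the
resulting finite covers, and finish with Rosenlicht's theorem on units. The
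irreducibility is obtained in \cite{YZ} for the ball, from Bertini's theorem,
and in \cite{Xi} for every irreducible source of dimension at least two, using
the Segre geometry of \cite{FHX}. Related Bertini theorems for Schubert
varieties are in \cite{Pe}. The algebraicity proofs in \cite{YZ,Xi} take
residues in a linear relation among logarithms of potential functions. Equation
\eqref{vol} does not have that form when $n\ge2$.

\medskip
Our proof has no algebraicity step for $n\geq2$, and it does not use the
classification of the spaces $M$. In an affine chart, $\omega^n$ has density
$\rho(z,\bar z)^{-p}$, where the polynomial $\rho(z,\xi)$ defines the Segre
family. Let $X$ be the Zariski closure of the joint graph of the $F_j$ and their
Jacobians, whatever its dimension may be. The polarized form of \eqref{vol} is
an identity of rational functions on the product of $X$ with its conjugate. We
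show that the pull-back of $\rho$ by \emph{any} dominant map from $X$ generically
defines a prime divisor, and we apply this to the source and to each of the $m$
targets. Each term of the identity then has its poles along a single prime
divisor. So the divisor of the left side is also that of some term on the right,
and this makes the corresponding $F_j$ an isometry.

The comparison of poles and the final induction on $m$ come from \cite{FHX}. The
combination of irreducibility with Rosenlicht's theorem is that of
\cite{YZ,Xi}. Our proof of irreducibility is a fundamental group argument of a
classical kind (compare \cite[Lemma 1.5]{No}); the idea of lifting small loops
around a branch divisor to the Segre family appears in the rationality proof of
\cite{FHX}. No result of \cite{FHX,HY,Xi,YZ} is assumed.

In \S2 we collect the properties of $\rho$ that we need. In \S3 we state the
irreducibility proposition and deduce Theorem \ref{main} for $n\ge2$. The
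proposition is proved in \S4. It is false for $n=1$, and \S5 settles that case
directly.

\section{Segre varieties and the volume form}

For a set $O\subset\CC^k$ and a map $g$ defined on $O$, write
$O^*=\{\bar z:z\in O\}$ and $\ov g(\xi)=\ov{g(\bar\xi)}$ for $\xi\in O^*$. A
divisor is \emph{prime} if it is non-empty, irreducible and of multiplicity one.

\subsection{The canonical embedding}

Up to an automorphism and a constant factor, $M$ has only one
K\"ahler--Einstein metric \cite{BM}, and rescaling $\omega$ does not affect
\eqref{vol}. We use the following classical facts (see \cite{Ak,Mo1,NT}).

\begin{itemize}
\item[(a)] The holomorphic isometries act transitively on $M$, and
${\rm Ric}(\omega)=\kappa\omega$ with $\kappa>0$.
\item[(b)] ${\rm Pic}(M)\cong\mathbb Z$. Its positive generator embeds $M$ in
some $\CP^N$, with image in no hyperplane, so that $\omega$, suitably scaled, is
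the restriction of the Fubini--Study form
$i\partial\bar\partial\log\sum_{k=0}^N|w_k|^2$.
\item[(c)] Choose the unitary coordinates $w_k$ so that
$o=[1,0,\dots,0]\in M$. Then the big cell $\mathcal A=M\cap\{w_0\ne0\}$ is
isomorphic to $\CC^n$ as an algebraic variety.
\end{itemize}

Identify $\mathcal A$ with $\CC^n$ so that $o=0$. On $\mathcal A$ the embedding
is $z\mapsto[1,\psi(z)]$, where $\psi=(\psi_1,\dots,\psi_N)$ is an injective
polynomial map, $\psi(0)=0$, and $1,\psi_1,\dots,\psi_N$ are linearly
independent. Put
$$\rho(z,\xi)=1+\sum_{k=1}^N\psi_k(z)\ov{\psi_k}(\xi).$$
Then $\omega=i\partial\bar\partial\log\rho(z,\bar z)$ on $\mathcal A$, and
\begin{equation}\label{sym}
\rho(z,0)=\rho(0,\xi)=1,\qquad \ov{\rho(z,\xi)}=\rho(\bar\xi,\bar z).
\end{equation}
As in \cite{FHX}, we call $\{\rho=0\}$ the Segre family and
$Q_z=\{\xi\in\CC^n:\rho(z,\xi)=0\}$ the Segre variety of $z$.

\subsection{Three elementary lemmas}

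The following facts are known. We include the proofs, which are brief.

\begin{lemma}\label{segre}
For $z\neq0$ the polynomial $\rho(z,\cdot)$ is non-constant and irreducible, and
its zero set $Q_z$ determines $z$.
\end{lemma}

{\it Proof of Lemma \ref{segre}}: By (b), the class of a non-zero effective
divisor on $M$ is a positive multiple of the hyperplane class. Hence every
hyperplane cuts out a prime divisor on $M$. It follows that $\rho(\cdot,\bar z)$
is irreducible or constant, and by \eqref{sym} so is $\rho(z,\cdot)$. By linear
independence, the polynomial $\rho(z,\cdot)$ determines $\psi(z)$, and hence
$z$. In particular it is constant only for $z=0$. Finally, an irreducible
polynomial with constant term $1$ is determined by its zero set. \endpf

\begin{lemma}\label{density}
There are a positive integer $p$ and a constant $c>0$ such that
$\omega^n=c\,\rho(z,\bar z)^{-p}\,dV$ on $\mathcal A$, where $dV$ is the
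Euclidean volume form.
\end{lemma}

{\it Proof of Lemma \ref{density}}: The form $dz_1\wedge\dots\wedge dz_n$ has no
zero or pole in $\mathcal A$. So its divisor on $M$ is $-p$ times the prime
divisor $\{w_0=0\}$, for some integer $p$. As
$\rho(z,\bar z)=\sum_k|w_k|^2/|w_0|^2$, the form $\rho(z,\bar z)^{-p}dV$ extends
to a smooth positive volume form on $M$. Write
$\omega^n=e^{\phi}\rho(z,\bar z)^{-p}dV$. Then
$i\partial\bar\partial\phi=(p-\kappa)\omega$ on $M$. Evaluating at a maximum and
at a minimum of $\phi$ gives $p=\kappa>0$. Thus $\phi$ is pluriharmonic, and so
constant. \endpf

\begin{lemma}[Calabi]\label{calabi}
Let $F$ be a holomorphic map from a ball about $0$ into $\mathcal A$ such that
$\rho(F(z),\ov F(\xi))=\rho(z,\xi)$. Then $F$ extends to a holomorphic isometry
of $(M,\omega)$.
\end{lemma}

{\it Proof of Lemma \ref{calabi}}: The two families of vectors $(1,\psi(z))$ and
$(1,\psi(F(z)))$ in $\CC^{N+1}$ have the same Hermitian inner products. So a
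unitary map $T$ carries the first family to the second. Since $T$ sends an open
piece of $M$ into $M$, we have $T(M)=M$, and $T|_M$ extends $F$. \endpf

\section{Proof of the main theorem for $n\ge2$, assuming irreducibility}

For an affine variety $X\subset\CC^k$ and a morphism $f:X\to\CC^n$, define a
regular function on $X\times X^*$ by
$$\rho_f(x,y)=\rho\big(f(x),\ov f(y)\big).$$
The next proposition is proved in \S4.

\begin{proposition}\label{irred}
Let $n\geq2$, let $X$ be an irreducible affine variety, and let $f:X\to\CC^n$ be
a dominant morphism. Then $X$ has a non-empty smooth Zariski open subset $X_0$
with the following property: for every non-empty Zariski open $Y\subset X_0$,
the divisor of $\rho_f$ on $Y\times Y^*$ is prime.
\end{proposition}

We also use Rosenlicht's theorem \cite[Proposition 1.1]{KKV}: \emph{if $Y$ and
$Y'$ are smooth irreducible varieties and $u$ is a regular function without
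zeros on $Y\times Y'$, then $u$ is the product of a function on $Y$ and a
function on $Y'$.} To recall the reason, let $\widehat Y$ be a normal projective
compactification of $Y$. The divisor of $u$ on $\widehat Y\times Y'$ has the
form $D\times Y'$ with $D$ supported on $\widehat Y\sm Y$. So the functions
$u(\cdot,y')$ all have divisor $D$ on $\widehat Y$, and are proportional.

\subsection{The Zariski closure of the graph}\label{closure}

In this subsection $n\ge1$. Let $F_1,\dots,F_m$ be as in Theorem \ref{main}, and
choose a point of $U$ at which all of them are locally biholomorphic. We may
compose all the $F_j$ with one isometry of the source, and each $F_j$ with its
own isometry of the target. So we may assume that this point is
$0\in\mathcal A$ and that $F_j(0)=0$. By the identity theorem, we may also
shrink $U$ to a ball about $0$ that each $F_j$ maps biholomorphically onto an
open subset of $\mathcal A$. Note that $U^*=U$.

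Set $F_0(z)=z$, and let $J_j$ be the Jacobian determinant of $F_j$. By Lemma
\ref{density}, equation \eqref{vol} says that
\begin{equation}\label{polar}
\frac1{\rho(z,\xi)^p}=\sum_{j=1}^m\lambda_j
\frac{J_j(z)\ov{J_j}(\xi)}{\rho\big(F_j(z),\ov{F_j}(\xi)\big)^p}
\end{equation}
for $\xi=\bar z$. By polarization, \eqref{polar} is an identity of meromorphic
functions on $U\times U$.

Let $X$ be the Zariski closure of the image of
$$\Phi=(F_0,F_1,\dots,F_m,J_1,\dots,J_m):U\to\CC^{(m+1)n+m}.$$
It is irreducible, because the holomorphic functions on $U$ form an integral
domain. The coordinate projections give morphisms $f_j:X\to\CC^n$ and
$h_j:X\to\CC$ with $f_j\circ\Phi=F_j$ and $h_j\circ\Phi=J_j$. Each of
$f_0,\dots,f_m$ is dominant, since its image contains the open set $F_j(U)$.

Write $\rho_j=\rho_{f_j}$. Clearing denominators in \eqref{polar} shows that the
polynomial identity
\begin{equation}\label{lifted}
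\prod_{j=1}^m\rho_j^{\,p}
=\rho_0^{\,p}\sum_{j=1}^m\lambda_j\,h_j(x)\ov{h_j}(y)
\prod_{\substack{1\le k\le m\\ k\ne j}}\rho_k^{\,p}
\end{equation}
holds for $(x,y)\in\Phi(U)\times\Phi(U)^*$. Taking Zariski closures in one
variable at a time, we see that it holds on $X\times X^*$.

\subsection{Isometric extension}

\begin{lemma}\label{one}
If $n\ge2$, at least one of $F_1,\dots,F_m$ extends to a holomorphic isometry of
$(M,\omega)$.
\end{lemma}

{\it Proof of Lemma \ref{one}}: Apply Proposition \ref{irred} to
$f_0,\dots,f_m$, and let $Y$ be the intersection of the resulting open sets. On
the smooth variety $Y\times Y^*$, each $\rho_j$ defines a prime divisor $Z_j$.
By \eqref{lifted}, $Z_0\subset Z_1\cup\dots\cup Z_m$. Hence $Z_0=Z_j$ for some
$j\geq1$, and $\rho_j/\rho_0$ is regular and has no zeros on $Y\times Y^*$.

The function
$$v(z,\xi)=\frac{\rho\big(F_j(z),\ov{F_j}(\xi)\big)}{\rho(z,\xi)}$$
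is holomorphic near $(0,0)$, and it is the pull-back of $\rho_j/\rho_0$ by
$\Phi\times\ov\Phi$. Rosenlicht's theorem gives
$$v(z,\xi)\,v(z',\xi')=v(z,\xi')\,v(z',\xi)$$
whenever $z,z',\bar\xi,\bar\xi'$ are near $0$ and lie in $\Phi^{-1}(Y)$. The
complement of $\Phi^{-1}(Y)$ in $U$ is a proper analytic subset, so by
continuity the identity holds at all points near $0$. Take $z'=\xi'=0$. By
\eqref{sym} we have $v(z,0)=v(0,\xi)=1$, and therefore $v\equiv1$. Lemma
\ref{calabi} now applies to $F_j$. \endpf

\medskip
{\it Proof of Theorem \ref{main} for $n\ge2$}: By Lemma \ref{one}, we may assume
that $F_m$ is an isometry. Then
$$(1-\lambda_m)\,\omega^n=\sum_{j<m}\lambda_jF_j^*(\omega^n).$$
If $m=1$, this gives $\lambda_1=1$. If $m>1$, the right side is non-negative and
not identically zero, so $\lambda_m<1$. Divide by $1-\lambda_m$ and use
induction on $m$. Once all the $F_j$ are isometries, \eqref{vol} gives
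$\sum_j\lambda_j=1$. \endpf

\begin{remark}
{\rm The proof of Lemma \ref{one} works for arbitrary complex $\lambda_j$. This
gives a stronger statement for $n\ge2$: if $G_0,\dots,G_m:U\to M$ are
generically non-degenerate and no two of them differ by an isometry of the
target, then the forms $G_j^*(\omega^n)$ are linearly independent. Indeed, a
relation with a non-zero coefficient at $G_0$ is locally an equation \eqref{vol}
for the maps $G_j\circ G_0^{-1}$.}
\end{remark}

\section{Irreducibility of lifted Segre families: Proof of Proposition
\ref{irred}}

\subsection{Reduction to a covering}

Let $d=\dim X$. The components of $f$ are algebraically independent. Complete
them, by coordinate functions on $X$, to a transcendence basis of $\CC(X)$. This
gives a dominant, generically finite morphism $\varphi:X\to\CC^d$ whose first
$n$ components are those of $f$. There is an algebraic hypersurface
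$B\subset\CC^d$ such that
$$\varphi:X_0\to\Omega,\qquad\text{where }\ \Omega=\CC^d\sm B,\quad
X_0=\varphi^{-1}(\Omega),$$
is a finite unramified covering of smooth varieties. Since $X$ is irreducible,
$X_0$ is connected.

For $a\in\CC^d$, let $a'\in\CC^n$ consist of its first $n$ coordinates. Regard
$\rho$ as a polynomial on $\CC^d\times\CC^d$ by putting $\rho(a,b)=\rho(a',b')$,
and write $Q_a=Q_{a'}\times\CC^{d-n}$. Then
$\rho_f=\rho\circ(\varphi\times\ov\varphi)$. Consider the exceptional set
$$E=\{a\in\CC^d:\ Q_a\subset B^*\}.$$
By Lemma \ref{segre}, a point $a$ lies in $E$ exactly when $a'=0$ or $Q_a$ is an
irreducible component of $B^*$. By the same lemma, this leaves finitely many
possibilities for $a'$. Thus
\begin{equation}\label{codim}
E\text{ is a finite union of affine subspaces of codimension }n\ge2.
\end{equation}
This is the only place where we use $n\geq2$.

For $a\notin E$, Lemma \ref{segre} also shows that
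$$Q_a^\circ=\{b\in Q_a\sm B^*:\ d_b\rho(a,b)\ne0\}$$
is a non-empty Zariski open subset of the irreducible hypersurface $Q_a$. It is
therefore a connected manifold, dense in $Q_a$. Define
$$\Sigma=\{(a,b)\in\Omega\times\Omega^*:\rho(a,b)=0\},\quad
S=\Sigma\cap\{d\rho\ne0\},\quad S'=\Sigma\cap\{d_b\rho\ne0\}.$$
The fibre of $\Sigma$ over $a\in\Omega$ is empty if $a\in E$, and contains
$Q_a^\circ$ as a dense subset otherwise. So $S'$ is dense in $\Sigma$. The first
projection $S'\to\Omega\sm E$ is a surjective submersion with connected fibres
$Q_a^\circ$, and its base is connected. Hence $S'$ is connected. As
$S'\subset S\subset\Sigma$, the manifold $S$ is also connected and dense in
$\Sigma$.

\subsection{The fundamental group of the Segre family}

\begin{lemma}\label{pi}
The inclusion $S\subset\Omega\times\Omega^*$ induces a surjection
$\pi_1(S)\to\pi_1(\Omega)\times\pi_1(\Omega^*)$.
\end{lemma}

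{\it Proof of Lemma \ref{pi}}: Take the base point in $S'$. Let $H$ be the image
of $\pi_1(S)$, and let $K=\{g\in\pi_1(\Omega):(g,1)\in H\}$. We show in three
steps that $K=\pi_1(\Omega)$.

First, $K$ is normal. Any loop in $\Omega$ can be moved off $E$. It then lifts,
up to reparametrization, to a loop in $S'$: lift short arcs by local sections of
the submersion $S'\to\Omega\sm E$, and join their ends inside the connected
fibres. So for each $h\in\pi_1(\Omega)$ there is an element $(h,h')\in H$.
Conjugating $(g,1)$ by it shows that $hKh^{-1}\subset K$.

Second, $K$ contains all small loops near any point $a_0\in B\sm E$. Choose
$b_0\in Q_{a_0}^\circ$. The implicit function theorem gives a ball $D$ about
$a_0$ and a holomorphic map $\sigma:D\to\Omega^*$ with $\sigma(a_0)=b_0$ and
$$\rho(a,\sigma(a))=0,\qquad d_b\rho(a,\sigma(a))\neq0\qquad(a\in D).$$
Let $\gamma$ be a loop in $D\sm B$. Then $(\gamma,\sigma\circ\gamma)$ is a loop
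in $S$. Its second component is contractible in $\Omega^*$, because $\sigma$ is
defined on all of $D$. Joining this loop to the base point by a path in $S$, we
find that $K$ contains an element of the conjugacy class defined by $\gamma$.
Being normal, $K$ contains the whole class.

Third, these classes generate $\pi_1(\Omega)$. A smooth loop in $\Omega\sm E$
bounds a smooth disc in $\CC^d$. By \eqref{codim}, the set $E\cup{\rm Sing}(B)$
has real codimension at least four. So a disc in general position misses this
set and meets $B$ transversally at finitely many points. The loop is a product
of conjugates of small circles about those points, and thus lies in $K$.

We have proved that $H\supset\pi_1(\Omega)\times\{1\}$. Since $S$ is connected,
this holds for every base point in $S$. By \eqref{sym}, the involution
$(a,b)\mapsto(\bar b,\bar a)$ preserves $S$ and exchanges the two factors. So
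$H\supset\{1\}\times\pi_1(\Omega^*)$ as well. \endpf

\medskip
{\it Proof of Proposition \ref{irred}}: The map
$\varphi\times\ov\varphi:X_0\times X_0^*\to\Omega\times\Omega^*$ is a connected
covering. By Lemma \ref{pi}, the preimage of $S$ is connected. This preimage is
a manifold on which $d\rho_f\ne0$, and it is dense in the zero set $Z$ of
$\rho_f$ in $X_0\times X_0^*$. Hence the divisor of $\rho_f$ on
$X_0\times X_0^*$ is prime.

The projection of $Z$ to $X_0$ contains $\varphi^{-1}(\Omega\sm E)$. So $Z$
dominates $X_0$, and by symmetry it dominates $X_0^*$. For a non-empty Zariski
open $Y\subset X_0$, the Zariski open subsets $Z\cap(Y\times X_0^*)$ and
$Z\cap(X_0\times Y^*)$ of $Z$ are therefore non-empty. They meet, because $Z$ is
irreducible. Thus the divisor of $\rho_f$ on $Y\times Y^*$ is non-empty, and so
it is still prime. \endpf

\section{The Riemann sphere: Proof of Theorem \ref{main} for $n=1$}

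Here $M=\CP^1$, $\rho(z,\xi)=1+z\xi$, $p=2$ and $J_j=F_j'$. The example
$f(x)=x^2$, for which $\rho_f=(1+ixy)(1-ixy)$, shows that Proposition
\ref{irred} fails. In its place we use positivity of residues, as is done for
metric identities in \cite{YZ,Xi}. We keep the normalization and notation of
\S\ref{closure}, and write $x_j=f_j(x)\in\CC$ for $x\in X$.

\begin{lemma}\label{inverse}
For $1\le j\le m$, the inverse of $F_j$ extends to a rational function $R_j$
that commutes with the antipodal map $w\mapsto-1/\bar w$.
\end{lemma}

{\it Proof of Lemma \ref{inverse}}: Integrating \eqref{polar} in $z$ from $0$
gives
$$\frac z{1+z\xi}=\sum_{k=1}^m\lambda_k
\frac{F_k(z)\ov{F_k}{}'(\xi)}{1+F_k(z)\ov{F_k}(\xi)}$$
near $(0,0)$, and hence as meromorphic functions on $U\times U$. For fixed
$\xi$, clearing denominators turns this into a polynomial relation among
$F_0(z),\dots,F_m(z)$, which must then hold on $X$. So for every $x\in X$,
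\begin{equation}\label{log}
\frac{x_0}{1+x_0\xi}=\sum_{k=1}^m\lambda_k
\frac{x_k\ov{F_k}{}'(\xi)}{1+x_k\ov{F_k}(\xi)}
\end{equation}
as meromorphic functions of $\xi\in U$; each denominator equals $1$ at $\xi=0$.
The fractions on the right are logarithmic derivatives of holomorphic functions,
so their residues are positive at every pole. As the $\lambda_k$ are positive,
these poles cannot cancel. Consequently $1+x_j\ov{F_j}(\xi)=0$ implies
$1+x_0\xi=0$.

Let $G$ be the inverse of $F_j$, defined near $0$. For $|w|$ large, take
$\xi=\ov G(-1/w)$ in this implication. We obtain
\begin{equation}\label{reflect}
x\in X,\quad x_j=w\qquad\Longrightarrow\qquad x_0=-1/\ov G(-1/w).
\end{equation}
Let $W$ be the Zariski closure of the image of $(f_j,f_0):X\to\CC^2$. It is
irreducible and dominates the first axis, and the image contains a dense Zariski
open subset of $W$. By \eqref{reflect}, this subset has at most one point over
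each large $w$. So $W$ is a curve of degree one over the first axis. That is,
$f_0=R_j\circ f_j$ for a rational function $R_j$. Composing with $\Phi$ gives
$R_j(F_j(z))=z$, so $R_j$ extends $G$. Now \eqref{reflect} yields
$R_j(w)=-1/\ov{R_j}(-1/w)$ for generic large $w$, and hence for all $w$. This is
the asserted commutation. \endpf

\medskip
{\it Proof of Theorem \ref{main} for $n=1$}: Let $C\subset\CP^1$ be the finite
set of all critical values of $R_1,\dots,R_m$. Each $F_k$ is a branch of
$R_k^{-1}$. So $F_1,\dots,F_m$ can be continued simultaneously along every path
in $\CP^1\sm C$ that starts in $U$, and \eqref{vol} persists by real
analyticity. In particular, every continuation of $F_j$ satisfies
$\lambda_jF_j^*\omega\le\omega$.

Since $\CP^1\sm R_j^{-1}(C)$ is connected, every branch of $R_j^{-1}$ arises
from $F_j$ in this way. Therefore $\lambda_j\omega\le R_j^*\omega$ outside
$R_j^{-1}(C)$, and by continuity on all of $\CP^1$. Thus $R_j$ has no critical
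point and is a M\"obius transformation. It commutes with the antipodal map, so
its matrix preserves orthogonality in $\CC^2$ and is a multiple of a unitary
matrix. Hence $R_j^{-1}$ is an isometry extending $F_j$. This holds for every
$j$, and \eqref{vol} gives $\sum_j\lambda_j=1$. \endpf

\begin{thebibliography}{KKV}

\bibitem[Ak]{Ak} D. N. Akhiezer, {\it Lie Group Actions in Complex Analysis},
Aspects of Mathematics E27, Vieweg, 1995.

\bibitem[BM]{BM} S. Bando and T. Mabuchi, Uniqueness of Einstein K\"ahler
metrics modulo connected group actions, in {\it Algebraic Geometry, Sendai
1985}, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem[Ca]{Ca} E. Calabi, Isometric imbedding of complex manifolds,
{\it Ann. of Math.} 58 (1953), 1--23.

\bibitem[CU]{CU} L. Clozel and E. Ullmo, Correspondances modulaires et mesures
invariantes, {\it J. Reine Angew. Math.} 558 (2003), 47--83.

\bibitem[FHX]{FHX} H. Fang, X. Huang and M. Xiao, Volume-preserving maps between
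Hermitian symmetric spaces of compact type, {\it Adv. Math.} 360 (2020), 106885;
arXiv:1602.01900.

\bibitem[HY]{HY} X. Huang and Y. Yuan, Holomorphic isometry from a K\"ahler
manifold into a product of complex projective manifolds, {\it Geom. Funct.
Anal.} 24 (2014), 854--886.

\bibitem[KKV]{KKV} F. Knop, H. Kraft and T. Vust, The Picard group of a
$G$-variety, in {\it Algebraische Transformationsgruppen und
Invariantentheorie}, DMV Seminar 13, Birkh\"auser, 1989, 77--88.

\bibitem[Mo1]{Mo1} N. Mok, {\it Metric Rigidity Theorems on Hermitian Locally
Symmetric Manifolds}, World Scientific, 1989.

\bibitem[Mo2]{Mo2} N. Mok, Extension of germs of holomorphic isometries up to
normalizing constants with respect to the Bergman metric, {\it J. Eur. Math.
Soc.} 14 (2012), 1617--1656.

\bibitem[MN]{MN} N. Mok and S.-C. Ng, Germs of measure-preserving holomorphic
maps from bounded symmetric domains to their Cartesian products, {\it J. Reine
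Angew. Math.} 669 (2012), 47--73.

\bibitem[NT]{NT} H. Nakagawa and R. Takagi, On locally symmetric Kaehler
submanifolds in a complex projective space, {\it J. Math. Soc. Japan} 28 (1976),
638--667.

\bibitem[No]{No} M. V. Nori, Zariski's conjecture and related problems,
{\it Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 305--344.

\bibitem[Pe]{Pe} N. Perrin, Small codimension subvarieties in homogeneous
spaces, arXiv:1005.0468.

\bibitem[Xi]{Xi} M. Xiao, Componentwise rigidity of holomorphic isometric maps
between bounded symmetric domains with negative conformal factors,
arXiv:2609.24013.

\bibitem[YZ]{YZ} Y. Yuan and X. Zhang, Rigidity for local holomorphic isometric
maps from the complex unit ball to reducible bounded symmetric domains,
arXiv:2609.29583.

\end{thebibliography}

\end{document}
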